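\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\usepackage{proof}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\Irule}[1]{\ensuremath{{#1}\mathrm{I}}}
\newcommand{\Erule}[1]{\ensuremath{{#1}\mathrm{E}}}
\newcommand{\argm}[2]{\ensuremath{\langle #1,#2\rangle}}

\title{On Pragmatist Validity and Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  I give a short proof of Oliveira's theorem that every argument validated by his version of Dummett's pragmatist justification procedure is derivable in propositional intuitionistic logic.
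  Disjunction and absurdity are each handled by one substitution, and no theory of normal derivations is needed.
\end{abstract}

\section{Introduction}

A pragmatist theory of meaning explains a sentence by what can be inferred from it.
\citet{dummettLBM} turned this thought into a criterion of validity in which only the elimination rules are taken for granted.
To assess an argument, we continue it by eliminations until we reach an atom.
We then ask whether that atom can be reached in a canonical way from the assumptions now at hand.

For several notions of validity based on introduction rules, intuitionistic logic is incomplete \citep{piecha}.
The pragmatist criterion fares better.
\citet{oliveira} amended Dummett's definitions to meet an objection of \citet{prawitz07}, and proved that every valid argument is intuitionistically derivable.\footnote{This is Theorem~3.1 of \citep{oliveira}. Numbered references and comparisons are to the arXiv text.}
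I know of no other proof of this theorem.
The completeness results of \citet{gheorghiupym} and \citet{takemura} also concern elimination rules, but their notions of validity are different, being given by a clause for each constant in the manner of Prawitz and \citet{sh-elim}.

The labour in Oliveira's proof lies with $\vee$ and $\bot$.
For a new atom $q$, he obtains a derivation of $q$ from $\Gamma$, $A\to q$ and $B\to q$, and he extracts a derivation of $A\vee B$ from $\Gamma$ by examining how $q$ can have been reached.
This and the parallel case of $\bot$ involve a subsentence lemma for canonical arguments, an analysis of tracks, permutations of inferences past \Erule{\vee} and, to see that the two extra assumptions have gone, normalisation.

In this paper, I show that the derivation need not be examined at all.
If we write $A\vee B$ for $q$ throughout, its conclusion becomes the one we want, $\Gamma$ is untouched, and the extra assumptions become theorems.
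Completeness then follows from two elementary lemmas, both proved below.

The recursion on critical subarguments, the choice of complementations and the easy cases of $\wedge$ and $\to$ are Oliveira's.
The substitution is an old device.
It is the instantiation behind the Russell--Prawitz second-order definitions of $\vee$ and $\bot$ \citep{prawitz65}, on which \citet{sh-harmony} builds an account of harmony.
The completeness proof of \citet{sandqvist} for base-extension semantics likewise ends by putting sentences for atoms, and \citet{gheorghiu} explains Sandqvist's clauses by means of new atoms.
My contribution is the observation that this device replaces all of the structural analysis in the pragmatist completeness proof.

\section{Preliminaries}

\subsection{Terminology and notation}

\paragraph{The language.}
Sentences are built from infinitely many atoms $p,q,\dots$ with the constants $\wedge$, $\vee$, $\to$ and $\bot$.
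The \emph{degree} of a sentence counts the occurrences of constants in it.
Thus $\bot$ is not an atom, and the atoms are exactly the sentences of degree zero.
The letters $\Gamma$ and $\Delta$ denote finite sets of sentences.

\paragraph{Arguments and derivations.}
An \emph{argument} is a finite tree of sentence occurrences, joined by arbitrary inferences which may discharge leaves.
Its root is its \emph{conclusion} and its undischarged leaves are its \emph{assumptions}.
I write \argm{\Gamma}{G} for an argument with set of assumptions $\Gamma$ and conclusion $G$.
Each occurrence is the conclusion of a \emph{subargument}, whose assumptions are the leaves above it that have not been discharged by that point.

A \emph{derivation} is an argument that uses only the rules of intuitionistic natural deduction \citep{prawitz65}.
As usual, $\Gamma\vdash G$ means that $G$ has a derivation whose assumptions all lie in $\Gamma$.
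In that case I call any argument \argm{\Gamma}{G} \emph{derivable}, whatever its own inferences may be.
Since the rules are schematic, substituting a sentence for an atom throughout a derivation yields a derivation.

\subsection{Elimination rules}

The elimination rules are
\[
  \infer{A}{A\wedge B}\qquad
  \infer{B}{A\wedge B}\qquad
  \infer{B}{A\to B & A}\qquad
  \infer{C}{\bot}\qquad
  \infer{C}{A\vee B & \infer*{C}{[A]} & \infer*{C}{[B]}}
\]
In each, the leftmost premiss is \emph{major} and any others are \emph{minor}.
The minor premiss of \Erule{\to} is \emph{horizontal}, and those of \Erule{\vee} are \emph{vertical}.\footnote{Oliveira forbids vacuous discharge in \Erule{\vee}. This does not affect $\vdash$, since an application with a vacuous branch can be replaced by that branch.}

\subsection{Complexity}\label{sec:complexity}

An occurrence of a subsentence in $A$ is \emph{negative} if it lies within the antecedents of an odd number of implications.
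Let $N(A)$ be the multiset of negatively occurring subsentences of $A$, and let $N(\Gamma)$ be the sum of the $N(A)$ for $A\in\Gamma$.
I write $+$ for the sum of multisets.

For finite multisets of sentences, $M<M'$ means that $M$ comes from $M'$ by exchanging one or more members, each for finitely many (possibly no) sentences of lower degree.
This is a well-founded strict order, because the multiset extension of any well-founded strict order is one \citep{dershowitz}.

\begin{definition}\label{def:complexity}
  The \emph{complexity} of \argm{\Gamma}{G} is the pair
  \[
    \bigl(\,\{G\}+N(\Gamma),\ \ \Gamma+N(G)\,\bigr).
  \]
  Pairs are ordered lexicographically, using $<$ in each coordinate.
\end{definition}

The coordinates are Oliveira's distinctive conclusion components and distinctive assumption components, respectively.
The order on complexities is well founded.
Dropping assumptions can only remove members from the two multisets, so it never raises complexity.

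\section{Proof-theoretic validity}

The definitions in this section restate Definitions~3.1--3.8 of \citep{oliveira}.
Where their wording admits more than one reading, the alternatives are discussed in Section~\ref{sec:readings}.

\subsection{Canonical arguments and critical subarguments}

\begin{definition}
  An occurrence in an argument is \emph{principal} if the path from it to the conclusion consists, apart from the conclusion itself, of major premisses of eliminations.
  It is \emph{placid} if that path contains no horizontal minor premiss.
  An argument with a principal assumption is \emph{proper}.
\end{definition}

\begin{definition}
  A proper argument is \emph{canonical} if each of its placid vertical minor premisses has a proper subargument.
  Its \emph{critical subarguments} are those subarguments for horizontal minor premisses that are not canonical.
\end{definition}

In particular, a single sentence is a canonical argument.
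The first lemma makes Remark~3.1 of \citep{oliveira} precise.

\begin{lemma}\label{lem:critical}
  A canonical argument is derivable if all its critical subarguments are derivable.
\end{lemma}

\begin{proof}
  We use induction on the size of the canonical argument $\Pi$.
  A single sentence is derivable.
  Otherwise $\Pi$, being proper, ends with an elimination, and it suffices to show that the subargument $\Sigma$ for each premiss of this elimination is derivable.

  If the premiss is major, $\Sigma$ is proper because it contains the principal assumption of $\Pi$.
  If the premiss is vertical, $\Sigma$ is proper because the premiss is placid.
  In both cases, whatever is placid in $\Sigma$ is placid in $\Pi$, so $\Sigma$ is canonical.
  If the premiss is horizontal, $\Sigma$ is canonical or critical by definition.

  A critical $\Sigma$ is derivable by hypothesis.
  A canonical $\Sigma$ is derivable by induction, since its critical subarguments are critical in $\Pi$.
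\end{proof}

\subsection{Complementations and completeness}

The next three notions are defined simultaneously.
The word ``valid'', outside the phrase ``valid canonical argument'', has the sense of Definition~\ref{def:valid}.

\begin{definition}\label{def:valid-canonical}
  A \emph{valid canonical argument} is a canonical argument each of whose critical subarguments is valid and has lower complexity than it.
\end{definition}

\begin{definition}\label{def:complementation}
  Let $\Pi$ be an argument with conclusion $G$.
  Take a valid canonical argument with principal assumption $G$ and an atomic conclusion, and append it to $\Pi$ at that assumption.
  The result is a \emph{complementation} of $\Pi$, provided its complexity is at most that of $\Pi$.
\end{definition}

\begin{definition}\label{def:valid}
  An argument is \emph{valid} if some effective method produces, from each of its complementations \argm{\Delta}{p}, a valid canonical argument for $p$ whose assumptions lie in $\Delta$.
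\end{definition}

\begin{lemma}\label{lem:complementation}
  An argument is derivable if all its complementations are derivable.
\end{lemma}

\begin{proof}
  Given \argm{\Gamma}{G}, fix an atom $q$ that occurs in neither $\Gamma$ nor $G$.
  Assume $G$ and keep eliminating the sentence last obtained, by one of the following steps, until it is an atom.
  \[
    \infer{A}{A\wedge B}\qquad
    \infer{B}{A\wedge B}\qquad
    \infer{B}{A\to B & A}\qquad
    \infer{q}{\bot}
  \]
  \[
    \infer{q}{A\vee B & \infer{q}{A\to q & [A]} & \infer{q}{B\to q & [B]}}
  \]
  The $A$ of the third step and the $A\to q$ and $B\to q$ of the last are simply assumed; call them \emph{side assumptions}.
  Call the finitely many arguments so obtained the \emph{tests} of $G$.

  \emph{Appending a test gives a complementation.}
  Consider a test with side assumptions $\Delta$ and conclusion $p$.
  It has $G$ as principal assumption, its vertical minor premisses have proper subarguments, and its horizontal minor premisses are leaves.
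  So it is canonical and has no critical subarguments, which makes it a valid canonical argument.
  If $G$ is an atom, appending the test changes nothing.
  Otherwise, each member of $\Delta$ is $A$ or $A\to q$ for some subsentence $A$ of $G$ other than $G$.
  Hence $p$ and all members of $N(\Delta)$ have lower degree than $G$, and the complexity drops:
  \[
    \{p\}+N(\Gamma\cup\Delta)\;<\;\{G\}+N(\Gamma).
  \]

  \emph{The tests suffice.}
  It remains to prove the following, for all $\Gamma$ and $G$ in which $q$ does not occur:
  if $\Gamma,\Delta\vdash p$ whenever a test of $G$ has side assumptions $\Delta$ and conclusion $p$, then $\Gamma\vdash G$.
  We use induction on $G$.
  An atom is its own test, so that case is immediate.
  \begin{itemize}[leftmargin=5.5em]
  \item[($A\wedge B$)]
    Every test of $A$ or of $B$ extends upwards to a test of $A\wedge B$ with the same side assumptions.
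    By induction, $\Gamma\vdash A$ and $\Gamma\vdash B$.
    Apply \Irule{\wedge}.
  \item[($A\to B$)]
    Every test of $B$ extends upwards to a test of $A\to B$ with the further side assumption $A$.
    By induction, applied to $\Gamma\cup\{A\}$ and $B$, we have $\Gamma,A\vdash B$.
    Apply \Irule{\to}.
  \item[($\bot$)]
    The test gives $\Gamma\vdash q$.
    Substituting $\bot$ for $q$ gives $\Gamma\vdash\bot$.
  \item[($A\vee B$)]
    The test gives $\Gamma,\,A\to q,\,B\to q\vdash q$.
    As $q$ does not occur in $\Gamma$, $A$ or $B$, substituting $A\vee B$ for $q$ gives
    \[
      \Gamma,\ A\to(A\vee B),\ B\to(A\vee B)\ \vdash\ A\vee B.
    \]
    Both implications are provable by \Irule{\vee} and \Irule{\to}, so $\Gamma\vdash A\vee B$.\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}[Completeness of Intuitionistic Logic]\label{thm:completeness}
  For every valid argument \argm{\Gamma}{G}, we have $\Gamma\vdash G$.
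\end{theorem}

\begin{proof}
  We use induction on the complexity of the valid argument $\Pi$.
  Let $\Pi_c$ be any complementation of $\Pi$, and let $\Pi_v$ be the valid canonical argument that Definition~\ref{def:valid} supplies for it.
  Since $\Pi_v$ has the conclusion of $\Pi_c$ and no further assumptions, its complexity is at most that of $\Pi_c$, and so at most that of $\Pi$.
  The critical subarguments of $\Pi_v$ are therefore valid and of lower complexity than $\Pi$.
  By induction they are derivable.
  By Lemma~\ref{lem:critical}, $\Pi_v$ is derivable, and hence so is $\Pi_c$.
  By Lemma~\ref{lem:complementation}, $\Pi$ is derivable.
\end{proof}

\subsection{The complexity restrictions}\label{sec:readings}

The proof is now complete.
It needs only two facts about complexity:
\begin{enumerate}[label=(\alph*)]
\item appending a test is an admissible complementation;
\item the descent from $\Pi$ to the critical subarguments of $\Pi_v$ is well founded.
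\end{enumerate}
Oliveira's proof relies on both as well, so the present one applies under any reading of the definitions that supports his.
I have made three points explicit in order to verify (a) and (b).

First, the collections of components are multisets, in keeping with his reference to \citet{dershowitz}.
If they were sets, with the other definitions as above, the underivable \argm{\{\bot\to\bot\}}{\bot} would have no complementation and would be vacuously valid.

Second, the bound in Definition~\ref{def:complementation} falls on the whole complementation.
An argument with an atomic conclusion is then its own complementation, as Oliveira intends.
For non-atomic $G$, one might bound the appended argument instead.
Then (a) still holds, because every member of $\{p\}+N(\{G\}\cup\Delta)$ has lower degree than $G$.

Third, Definition~\ref{def:valid-canonical} compares a critical subargument with the canonical argument that contains it.
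One might compare it instead with the argument under evaluation, as is done in Example~4.2 of \citep{oliveira}.
Then (b) is immediate.

\section{An extraction procedure}

The proof is constructive, as the original is.
Given a justification of an argument, we apply its method to the finitely many complementations by tests.
We treat the critical subarguments of the resulting canonical arguments recursively, and Lemma~\ref{lem:critical} assembles one derivation for each test.
The four cases of Lemma~\ref{lem:complementation} then combine these into a derivation of the original conclusion.

\begin{example}
  Let $r$ and $s$ be atoms, let $D$ be $s\vee r$, and consider the one-step argument from $r\vee s$ to $D$.
  The only test of $D$ has side assumptions $s\to q$ and $r\to q$.
  A justification may answer it with the valid canonical argument
  \[
    \infer{q}{r\vee s & \infer{q}{r\to q & [r]} & \infer{q}{s\to q & [s]}}
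  \]
  Writing $D$ for $q$ and proving the two side assumptions, we get
  \[
    \infer{D}{r\vee s &
      \infer{D}{\infer{r\to D}{\infer{D}{[r]}} & [r]} &
      \infer{D}{\infer{s\to D}{\infer{D}{[s]}} & [s]}}
  \]
  The same two operations would do if $q$ had come from \Erule{\bot}, or through nested applications of \Erule{\vee}, or if the side assumptions had been used again inside a critical subargument.
\end{example}

\section{Discussion}

The derivation in the example is not normal, and the theorem does not ask that it be.
Tolerating such detours is what allows us to leave the derivation of $q$ unopened.
Canonical form is needed only in Lemma~\ref{lem:critical}, to ensure that the inferences outside critical subarguments are eliminations.

Oliveira also uses normal derivations in arguing for the converse, that derivable arguments are valid.
That is a separate statement, which I have neither used nor reproved.
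For completeness, what matters is that the rules are schematic: a new atom, drawn as a consequence of a disjunction or of absurdity, can stand for any sentence, including the one being eliminated.

\end{document}
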